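\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\check{H}}
\newcommand{\W}{W^u_{\infty}}

\title[Unstable manifolds and Conley index without series]{Cohomology without infinite series: Unstable manifolds and Conley index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract} Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites described the \v{C}ech cohomology of the compactified unstable manifold of an isolated invariant set, relative to that set, in terms of its essential quasicomponents. Their proof rests on a calculus of power series in cohomology and on a study of convergent sequences of quasicomponents. In this paper we give a short proof of their two main theorems, in full generality, that needs neither.

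The argument has two steps. A finite dimensional cohomology group with compact supports splits over finitely many quasicomponents; these must be periodic, and hence essential. In degree one each essential quasicomponent contributes exactly one dimension, because a principal covering to which the dynamics lifts is trivial over the basin of an attracting fixed point.
\end{abstract}

\maketitle

\section{Introduction}

The Conley index \cite{conley} attaches to an isolated invariant set $X$ an invariant of the dynamics around it. For discrete systems it can be read off from the unstable manifold of $X$, following Robbin and Salamon \cite{RS}. Given a continuous map $f$, their construction produces a compact space $\W$, the \emph{compactified unstable manifold}, and a homeomorphism $\tilde{f}$ of $\W$. This homeomorphism has an attracting fixed point $\infty$ and a complementary repeller $\tilde{X}$, which is a copy of $X$ when $f$ is injective. The action of $\tilde{f}$ on $\cH^*(\W,\infty)$ represents the cohomological Conley index. Throughout the paper $\cH^*$ is \v{C}ech cohomology with coefficients in an arbitrary field $\K$, and $\cH^*(\W)$ is assumed to be finite dimensional in each degree.

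Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HCR} discovered that, for an acyclic continuum and a local homeomorphism of $\mathbb{R}^d$, the traces of the first index are governed by a self-map of a finite set. Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites \cite{HRS} then identified this finite set and extended the result considerably. They call a quasicomponent of $\W \setminus (\tilde{X} \cup \infty)$ \emph{essential} when its closure contains $\infty$ and meets $\tilde{X}$. Their two main results are the following (we quote \cite{HRS} by the numbering of its arXiv version):

\begin{oldtheorem}[{\cite[Theorem 1]{HRS}}] \label{teo:A} Suppose that $X$ has finitely many components. Then the essential quasicomponents are finite in number, and $\cH^1(\W,\tilde{X} \cup \infty)$ has a basis $\{\varepsilon_F\}$ indexed by them such that $\tilde{f}^* \varepsilon_F = \varepsilon_{\tilde{f}^{-1}F}$.
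\end{oldtheorem}

\begin{oldtheorem}[{\cite[Theorem 2]{HRS}}] \label{teo:B} Suppose that $X$ has finitely many components, and let $q \geq 1$ be such that $\cH^q(X)$ is finite dimensional. Then there is an isomorphism, commuting with $\tilde{f}^*$,
\[\cH^{q+1}(\W,\tilde{X}) \cong \bigoplus_{F \text{ essential}} \cH^{q+1}(\overline{F}),\]
where the closures are taken in $\W/\tilde{X}$.
\end{oldtheorem}

The formulae of \cite{HRS} for the traces of the Conley index, and their applications to the fixed point index, are derived from these two statements. Our purpose is to give a simpler proof of both.

\subsection*{Main results} Very little about $\W$ is relevant. By a \emph{north--south system} we mean a compact Hausdorff space $S$ with a homeomorphism $g \colon S \to S$ and two distinct fixed points $\alpha,\omega$ such that, for all open neighbourhoods $Q$ of $\alpha$ and $P$ of $\omega$,
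\begin{equation} \label{eq:NS} \tag{NS} g^n(S \setminus Q) \subseteq P \quad \text{for all sufficiently large } n. \end{equation}
This condition is unchanged if we replace $g$ by $g^{-1}$ and exchange $\alpha$ with $\omega$. We write $D := \{\alpha,\omega\}$ and $Y := S \setminus D$, and say that a quasicomponent $F$ of $Y$ is \emph{essential} if its closure $\overline{F}$ in $S$ contains $D$. The quotient $\W/\tilde{X}$ is such a system, and Theorems \ref{teo:A} and \ref{teo:B} are instances of the following result:

\begin{theorem} \label{teo:main} Consider a north--south system and a degree $k$ in which $\cH^k(S,D)$ is finite dimensional.
\begin{itemize}
	\item[(i)] The inclusions induce an isomorphism
	\[\cH^k(S,D) \cong \bigoplus_{F \text{ essential}} \cH^k(\overline{F},D).\]
	\item[(ii)] If $k=1$, every summand has dimension one. Thus there are finitely many essential quasicomponents, and $\cH^1(S,D)$ has a basis $\{\varepsilon_F\}$ indexed by them. It can be chosen so that $g^*\varepsilon_F = \varepsilon_{g^{-1}F}$.
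\end{itemize}
\end{theorem}

\subsection*{Our approach to the problem} The proof in \cite{HRS}, which is the only one we know of, starts from the Mayer--Vietoris sequence of the two open basins. This creates two difficulties. The first is that the cohomology of the basins has to be controlled although they are not compact and may be very wild. For this the authors make formal power series act on Alexander--Spanier cohomology \cite[Section 5]{HRS}. The second is that the inessential quasicomponents have to be separated from the essential ones, and this requires an analysis of their limits \cite[Appendix B]{HRS}. Other comparisons between an attractor and its surroundings, such as those in \cite{RPSG} and \cite[Section 4]{SG}, concern basins in well behaved phase spaces or compact trapping regions.

We avoid both difficulties by splitting the cohomology before using the dynamics. For purely topological reasons, a finite dimensional $\cH^k(S,D)$ is the direct sum of the contributions of \emph{all} the quasicomponents of $Y$. Only finitely many of them contribute, and $g$ permutes these. Each one is therefore periodic, so it contains points that tend to $\alpha$ and points that tend to $\omega$. This already proves (i), and with it the result in higher degrees. For (ii) we represent $\cH^1(S)$ by a covering space of $S$ and lift $g$ to it. A local section at either fixed point then spreads over the whole basin of that point, and along a quasicomponent the two sections can be glued.

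Several ingredients are borrowed. The reduction to an attractor--repeller pair comes from \cite{RS} and \cite{HRS}. Passing to the limit over clopen neighbourhoods is a standard use of continuity that also appears in \cite[Section 6]{HRS}. Our covering argument plays, in degree one, the role that power series play there, and the difference of our two sections corresponds to the locally constant functions that \cite{HRS} evaluates on quasicomponents. Spreading a local object over a basin by iteration is the classical device that globalizes the Koenigs linearization \cite[\S 8]{milnor}. We should also point out that the series of \cite{HRS} yield results on the cohomology of basins of attraction that go beyond Theorems \ref{teo:A} and \ref{teo:B}, and we do not reprove those.

\subsection*{Assumptions on the phase space} The phase space is only required to be Hausdorff; metrizability is never used. Finite dimensionality of $\cH^*(\W)$ is the standing hypothesis of \cite{HRS}. By continuity it holds whenever $\W$ is built from an index pair $(N,L)$ with $\cH^*(N/L)$ finite dimensional. As explained in \cite{HRS}, this covers manifolds and, more generally, locally compact metrizable absolute neighbourhood retracts.

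\subsection*{Structure of the paper} Section \ref{sec:background} contains the definition of $\W$, the verification of \eqref{eq:NS} and the textbook facts about cohomology that we need. Theorem \ref{teo:main} is proved in Section \ref{sec:cohomology}, and Theorems \ref{teo:A} and \ref{teo:B} are deduced from it in Section \ref{sec:proofsAB}. No result of \cite{HRS} is used in the proofs.

\section{Background definitions and results} \label{sec:background}

\subsection{The compactified unstable manifold} Let $X$ be a nonempty compact isolated invariant set of a continuous map $f$, and fix an index pair $(N,L)$ for it. We write $*$ for the base point of $N/L$ (an added isolated point if $L = \emptyset$) and identify its complement with $N \setminus L$. All we need to know about $(N,L)$ is that it is a compact pair with $X \subseteq N \setminus L$, that every full orbit of $f$ in $\overline{N \setminus L}$ lies in $X$, and that the \emph{index map}
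\[f_{\#} \colon N/L \to N/L, \qquad f_{\#}(x) := \begin{cases} f(x) & \text{if $x$ and $f(x)$ belong to } N \setminus L, \\ * & \text{otherwise} \end{cases}\]
is continuous. These are the defining properties used in \cite{RS}.

The space $\W$ consists of the full orbits of the index map, with the product topology, and $\tilde{f}$ is the shift:
\[\W := \{\xi \in (N/L)^{\Z} : \xi_{i+1} = f_{\#}(\xi_i) \text{ for all } i\}, \qquad (\tilde{f}\xi)_i := \xi_{i+1}.\]
Discarding the coordinates with $i>0$ identifies it with the inverse limit of $(N/L,f_{\#})$, which is the definition given in \cite{HRS}. It is compact and Hausdorff. The point $\infty$ is the constant orbit at $*$. The set $\tilde{X}$ consists of the orbits contained in $X$, so it is the inverse limit of $(X,f)$.

The next proposition is known \cite{RS,HRS}. We include a proof for completeness.

\begin{proposition} \label{prop:NS} The space $S := \W/\tilde{X}$, with the homeomorphism $g$ induced by $\tilde{f}$ and the points $\alpha := [\tilde{X}]$ and $\omega := \infty$, is a north--south system.
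\end{proposition}
\begin{proof} Let $Q \supseteq \tilde{X}$ and $P \ni \infty$ be open in $\W$. Since $f_{\#}$ fixes $*$, the compact sets $\{\xi : \xi_{-r} = *\}$ decrease to $\{\infty\}$ as $r$ grows. Fix $r$ such that this set is contained in $P$.

We claim that there is an $m$ such that $\xi_m = *$ for all $\xi \notin Q$. If not, choose for each $m \geq 0$ some $\xi^m \notin Q$ with $\xi^m_m \neq *$. Then $(\xi^m_i)_{i \leq m}$ is a backward semiorbit of $f$ in $N \setminus L$. Extend it arbitrarily to an element $x^m$ of the compact space $(\overline{N \setminus L})^{\Z}$. Any cluster point of the sequence $(x^m)$ is a full orbit of $f$ in $\overline{N \setminus L}$, and hence an element of $\tilde{X}$. It is also a cluster point of $(\xi^m)$, which is impossible because $Q$ is open. This proves the claim.

Now, for $\xi \notin Q$ and $n \geq m+r$ we have $(\tilde{f}^n\xi)_{-r} = \xi_{n-r} = *$, so $\tilde{f}^n\xi \in P$.
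\end{proof}

\subsection{\v{C}ech cohomology} We use the exact sequence of a pair, the description of $\cH^0$ by locally constant functions, and the following three properties. All spaces in them are compact and Hausdorff.
\begin{itemize}
	\item \emph{Continuity} \cite[Theorem X.3.1]{ES}. The cohomology of an inverse limit of pairs is the direct limit of their cohomologies.
	\item \emph{Excision} \cite[Theorem X.5.4]{ES}. A map $(Z,B) \to (Z',B')$ that takes $Z \setminus B$ homeomorphically onto $Z' \setminus B'$ induces isomorphisms in cohomology.
	\item \emph{Degree one} \cite[\S\S 2--3]{hirzebruch}. Let $G$ be a discrete abelian group. Reading cocycles as transition functions identifies $\cH^1(Z;G)$ with the set of isomorphism classes of principal $G$--coverings of $Z$, naturally in $Z$ and $G$. A covering represents zero exactly when it has a continuous section.
\end{itemize}

Consider now a north--south system. If $Z$ is a closed subset of $Y$ then $Z^+ := Z \cup D$ is compact, and we abbreviate
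\[H^k_c(Z) := \cH^k(Z^+,D).\]
This is the cohomology of $Z$ with compact supports. In particular $H^k_c(Y) = \cH^k(S,D)$ and $H^k_c(\emptyset) = 0$. We say that a class \emph{vanishes on} $Z$ if its restriction to $H^k_c(Z)$ is zero. Continuity and excision give, respectively:
\begin{itemize}
	\item[(a)] Let $\{Z_i\}$ be a downward directed family of closed subsets of $Y$ with intersection $Z$. Then every class on $Z$ extends to some $Z_i$, and every class on $Y$ that vanishes on $Z$ vanishes on some $Z_i$.
	\item[(b)] If $Z_1$ and $Z_2$ are disjoint closed subsets of $Y$, restriction is an isomorphism $H^k_c(Z_1 \cup Z_2) \cong H^k_c(Z_1) \oplus H^k_c(Z_2)$.
\end{itemize}
A \emph{quasicomponent} of $Y$ is the intersection of all the clopen subsets of $Y$ containing a given point. Thus it is closed in $Y$, and (a) applies to the family of its clopen neighbourhoods. For an essential quasicomponent, $F^+ = \overline{F}$.

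\section{The cohomology of $(S,D)$} \label{sec:cohomology}

\subsection{Cohomology in any degree} The first lemma does not involve the map $g$.

\begin{lemma} \label{lem:split} Suppose that $H^k_c(Y)$ is finite dimensional. Then $H^k_c(F) = 0$ for all but finitely many quasicomponents $F$ of $Y$, and restriction is an isomorphism
\[H^k_c(Y) \cong \bigoplus_F H^k_c(F),\]
where $F$ ranges over all the quasicomponents.
\end{lemma}
\begin{proof} Let $F_1,\ldots,F_r$ be distinct quasicomponents and let $v \in H^k_c(F_1)$. The clopen sets that contain $F_1$ and miss $F_2,\ldots,F_r$ form a directed family with intersection $F_1$. By (a) the class $v$ extends to one of them, and by (b) it extends further, by zero, to $Y$. Hence $H^k_c(Y) \to \bigoplus_{i=1}^r H^k_c(F_i)$ is surjective. It follows that at most $\dim H^k_c(Y)$ quasicomponents have $H^k_c(F) \neq 0$, and that the map in the statement is surjective.

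Suppose now that $u \in H^k_c(Y)$ vanishes on every quasicomponent, and consider the clopen sets $O$ on which $u$ vanishes. They cover $Y$ by (a), and they are closed under finite unions by (b). Their complements therefore form a directed family with empty intersection. By (a), there is such an $O$ for which $u$ also vanishes on $Y \setminus O$. Then $u = 0$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}.(i)] By Lemma \ref{lem:split} it is enough to show that every quasicomponent $F$ with $H^k_c(F) \neq 0$ is essential. There are finitely many such quasicomponents and $g$ permutes them, so $g^rF = F$ for some $r \geq 1$. Pick $y \in F$. The points $g^{rn}(y)$ belong to $F$ for all $n \in \Z$. By \eqref{eq:NS} they tend to $\omega$ as $n \to +\infty$ and to $\alpha$ as $n \to -\infty$.
\end{proof}

\subsection{Cohomology in degree one} To compute the summands for $k=1$ we need one more lemma.

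\begin{lemma} \label{lem:cover} Suppose that $\cH^1(S)$ is finite dimensional. Then the restriction $\cH^1(S) \to \cH^1(F^+)$ is zero for every quasicomponent $F$ of $Y$.
\end{lemma}
\begin{proof} Let $u_1,\ldots,u_d$ be a basis of $\cH^1(S)$. Give $G := \K^d$ the discrete topology, and let $p \colon E \to S$ be the principal $G$--covering with class $u := (u_1,\ldots,u_d) \in \cH^1(S;G)$. We have to find a section of $p$ over $F^+$.

Since $g^*$ is an automorphism of $\cH^1(S)$, we have $g^*u = T_*u$ for some linear automorphism $T$ of $G$. Applying $T$ to the transition functions of $E$ merely relabels its sheets, so $E$ and its pullback by $g$ are isomorphic as covering spaces of $S$. In other words, there is a homeomorphism $h \colon E \to E$ with $p \circ h = g \circ p$.

Choose a section $s$ of $p$ near $\omega$. After composing $h$ with the action of an element of $G$, we may assume that $h$ fixes $s(\omega)$. Then $h \circ s$ and $s \circ g$ are local lifts of $g$ that agree at $\omega$, so they agree on an open neighbourhood $P$ of $\omega$. For $x \neq \alpha$ set
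\[s_{\omega}(x) := h^{-n}\bigl(s(g^n(x))\bigr) \qquad (n \text{ large}).\]
If $C$ is a compact neighbourhood of $x$ that misses $\alpha$, then \eqref{eq:NS} gives an $n_0$ such that $g^n(C) \subseteq P$ for all $n \geq n_0$. For these $n$ the right hand side is a continuous section over $C$, and it does not depend on $n$ because $s \circ g = h \circ s$ on $P$. Thus $s_{\omega}$ is a well defined continuous section over $S \setminus \{\alpha\}$. The same argument applied to $g^{-1}$ gives a continuous section $s_{\alpha}$ over $S \setminus \{\omega\}$.

Over $Y$ the two sections differ by a locally constant function $Y \to G$, which is constant on the quasicomponent $F$. Translating $s_{\alpha}$ by this constant, we make them agree on $F$. Since $F \cup \{\omega\}$ and $F \cup \{\alpha\}$ are open in $F^+$, they glue to a continuous section over $F^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}.(ii)] Let $\chi \in \cH^0(D)$ be given by $\chi(\alpha) = 0$ and $\chi(\omega) = 1$. For $Z$ closed in $Y$ consider the exact sequence
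\[\cH^0(Z^+) \longrightarrow \cH^0(D) \stackrel{\delta}{\longrightarrow} H^1_c(Z) \longrightarrow \cH^1(Z^+) \longrightarrow 0\]
and put $e_Z := \delta\chi$. Because $\delta$ kills the constants, $e_Z$ spans the image of $\delta$. By naturality $e_Z$ is the restriction of $e_Y$, and $g^*e_{gZ} = e_Z$. Taking $Z = Y$ we also see that $\cH^1(S)$ is finite dimensional. We claim that $e_F$ is a basis of $H^1_c(F)$ whenever $F$ is essential.

\emph{The class $e_F$ spans.} By Lemma \ref{lem:split}, any $v \in H^1_c(F)$ is the restriction of a class in $H^1_c(Y)$. The image of $v$ in $\cH^1(F^+)$ is therefore the restriction of a class in $\cH^1(S)$, and it is zero by Lemma \ref{lem:cover}. By exactness $v$ is a multiple of $e_F$.

\emph{The class $e_F$ is not zero.} Otherwise, by (a), $e_O = 0$ for some clopen subset $O \supseteq F$ of $Y$. Then $\chi$ extends to a locally constant function $\phi$ on $O^+$. The level sets of $\phi|_O$ are clopen in $Y$, so $\phi$ is constant on $F$, and hence on $\overline{F}$. This is absurd, because $\overline{F}$ contains both $\alpha$ and $\omega$.

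By part (i), the essential quasicomponents are thus finite in number, and for each such $F$ there is a unique class $\varepsilon_F \in H^1_c(Y)$ that restricts to $e_F$ on $F$ and vanishes on the others. These classes form a basis. Finally, $g^*\varepsilon_F$ restricts to $g^*e_F = e_{g^{-1}F}$ on $g^{-1}F$ and vanishes on the other essential quasicomponents, so it equals $\varepsilon_{g^{-1}F}$.
\end{proof}

\section{Proofs of Theorems \ref{teo:A} and \ref{teo:B}} \label{sec:proofsAB}

Let $S = \W/\tilde{X}$ be the north--south system of Proposition \ref{prop:NS}. The quotient map identifies $\W \setminus (\tilde{X} \cup \infty)$ with $Y$. Being continuous and closed, it takes closures onto closures, so the two meanings of ``essential'' agree. By excision it induces isomorphisms
\[\cH^*(S,D) \cong \cH^*(\W,\tilde{X} \cup \infty),\]
which conjugate $g^*$ and $\tilde{f}^*$.

Suppose that $\cH^q(X)$ is finite dimensional for some $q \geq 0$. By continuity $\cH^q(\tilde{X})$ is a direct limit of copies of $\cH^q(X)$, so its dimension is at most that of $\cH^q(X)$. The outer terms of the exact sequence
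\[\cH^q(\tilde{X} \cup \infty) \longrightarrow \cH^{q+1}(\W,\tilde{X} \cup \infty) \longrightarrow \cH^{q+1}(\W)\]
are then finite dimensional, and so is the middle one. Hence Theorem \ref{teo:main} applies in degree $k = q+1$.

\subsection{Proof of Theorem \ref{teo:A}} Since $X$ has finitely many components, $\cH^0(X)$ is finite dimensional. We may therefore take $q=0$ above, and the statement is Theorem \ref{teo:main}.(ii). \qed

\subsection{Proof of Theorem \ref{teo:B}} A finite set has no cohomology in degrees $q, q+1 \geq 1$. The exact sequences of $(\W,\tilde{X} \cup \infty,\tilde{X})$ and $(\overline{F},D)$ thus give the first and last isomorphisms in
\[\cH^{q+1}(\W,\tilde{X}) \cong \cH^{q+1}(S,D) \cong \bigoplus_{F \text{ essential}} \cH^{q+1}(\overline{F},D) \cong \bigoplus_{F \text{ essential}} \cH^{q+1}(\overline{F}),\]
and the middle one is Theorem \ref{teo:main}.(i). All three come from inclusions and from the quotient map. They therefore commute with $\tilde{f}^*$, which acts on the last sum through the maps $g^* \colon \cH^{q+1}(\overline{gF}) \to \cH^{q+1}(\overline{F})$. \qed

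\begin{remark} The last proof did not use the assumption that $X$ has finitely many components. Theorem \ref{teo:B} is therefore true without it. There may then be infinitely many essential quasicomponents, but only finitely many of the summands are nonzero.
\end{remark}

\end{document}
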